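\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ee}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\e}{\varepsilon}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Zakharov system above the ground state: a short proof]{A short proof of the classification above the ground state energy for the 3D Zakharov system}
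\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Nakanishi proved that a radial solution of the 3D Zakharov system with energy at most slightly above that of the ground state either scatters, grows up, or is trapped by the ground state in each time direction, and they described the nine resulting sets of data. We give a much shorter proof of their results. It rests on a localized virial identity in which the quadratic wave terms produce no cut-off error. This identity controls the dynamics both near the ground state and away from it, so that no ejection lemma and no critical element are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behavior of radial solutions of the Zakharov system
\begin{equation*}
 i\dot u-\Delta u=nu,\qquad \ddot n/\alpha^2-\Delta n=-\Delta|u|^2
\end{equation*}
on $\R\times\R^3$, which describes Langmuir waves in a plasma with ion sound speed $\alpha>0$ \cite{Zak}. With $D:=\sqrt{-\Delta}$ and $N:=n-iD^{-1}\dot n/\alpha$, the pair $\uu=(u,N)$ solves
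\begin{equation}\label{Z}
 (i\partial_t-\Delta)u=nu,\qquad (i\partial_t+\alpha D)N=\alpha D|u|^2,\qquad n=\re N.
\end{equation}
The mass, the energy and the action
\[
 M:=\tfrac12\|u\|_2^2,\qquad E:=\int\bigl(\tfrac12|\nabla u|^2+\tfrac14|N|^2-\tfrac12n|u|^2\bigr)dx,\qquad S:=E+M
\]
are conserved. We work in the real Hilbert space $\HH:=H^1_{\rm rad}\times L^2_{\rm rad}$ of complex-valued pairs, and write $U(t):=(e^{-it\Delta},e^{i\alpha tD})$ for the free propagator.

The Cauchy problem is locally well posed in $\HH$ \cite{BC,GTV}, and small radial solutions scatter \cite{GN}. Radial solutions of negative energy are unbounded \cite{Merle}, and Liu \cite{Liu} has recently shown that they blow up in finite time.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. Put $Q_\mu:=\mu Q(\mu x)$, $\QQ_\mu:=(Q_\mu,Q_\mu^2)$ and $\QQ:=\QQ_1$. Then $(e^{i(\theta-\mu^2t)}Q_\mu,Q_\mu^2)$ is a standing wave for all $\mu>0$ and $\theta\in\R$. Guo, Nakanishi and Wang \cite{GNW} proved that a solution with $EM<E(\QQ)M(\QQ)$ either scatters or grows up. Guo and Nakanishi \cite{GN26} went beyond this threshold, following the work of Nakanishi and Schlag \cite{NS} on the cubic Schr\"odinger equation. Our purpose is to give a simpler proof of the three theorems of \cite{GN26}. To state them, let
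\[
 \HH^\e:=\{\uu\in\HH\mid S(\uu)<S(\QQ)+\e^2\},\qquad d(\uu):=\inf_{\theta\in\R}\|\uu-(e^{i\theta}Q,Q^2)\|_\HH .
\]

\begin{thm}\label{T1}
For each $\alpha>0$ there are $\epsilon\in(0,1)$ and $C>0$ with the following property. Let $0<\e\le\epsilon$, and let $\uu$ be a solution of \eqref{Z} in $\HH^\e$ with forward maximal time $T^*$. Then exactly one of the following holds.
\begin{enumerate}
\item $\uu$ is trapped: $T^*=\infty$ and $d(\uu(t))\le C\e$ for all large $t$.
\item $\uu$ scatters: $T^*=\infty$ and $U(-t)\uu(t)$ has a limit in $\HH$ as $t\to\infty$.
\item $\uu$ grows up: $\limsup_{t\to T^*}\|\uu(t)\|_\HH=\infty$.
\end{enumerate}
The same is true backward in time.
\end{thm}

Denote by $\cT_+,\cS_+,\cB_+\subset\HH^\epsilon$ the sets of data in the cases (1), (2), (3), and by $\cT_-,\cS_-,\cB_-$ their backward counterparts.

\begin{thm}\label{T2}
The number $\epsilon$ can be chosen so that the following also hold.
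\begin{enumerate}
\item Each of the nine intersections of a forward set with a backward set is infinite.
\item $\cS_\pm$ and $\cB_\pm$ are open, $\cT_\pm$ are Lipschitz manifolds of codimension $1$, and $\cT_+\cap\cT_-$ is a Lipschitz manifold of codimension $2$.
\item The six sets and the nine intersections are path-connected.
\item The four intersections not involving $\cB_\pm$ are bounded in $\HH$, and the other five are unbounded.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
A solution in $\HH$ with $EM\le E(\QQ)M(\QQ)$ is a standing wave, or scatters in both time directions, or grows up in both, or converges exponentially to the orbit of a standing wave in one direction and scatters or grows up in the other. Each of these seven cases occurs for infinitely many data. The data converging to the orbit of a standing wave as $t\to\infty$ form a Lipschitz manifold of dimension $3$, and likewise for $t\to-\infty$.
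\end{thm}

\begin{rem}
The formula defining $\HH^\e$ in \cite{GN26} has $\e$ in place of $\e^2$, while the proofs there use $\e^2$. The bound in Theorem \ref{T1}(1) requires the square, because $S(\QQ_\mu)-S(\QQ)\sim d(\QQ_\mu)^2$ for $\mu$ near $1$.
\end{rem}

Theorem \ref{T1} is proved in Sections \ref{s:vir}--\ref{s:one}, and the other two in Section \ref{s:mfd}. No result of \cite{GN26} is used. The proof is simpler in four places.

\begin{itemize}
\item \emph{The virial estimate.} In \cite{GN26} the cut-off errors of the wave component lead to two specially designed weights, which call for weighted Hardy and Sobolev inequalities. We localize the virial identity of \cite{GNW} after the classical reduction of radial waves to one dimension. The quadratic wave terms are then a sum of squares with no remainder, and one standard cut-off, as in \cite{OT}, serves every purpose.

\item \emph{The dynamics near the ground state.} For Theorem \ref{T1}, the eigenvalue problem, the modulation equations and the ejection lemma are all replaced by the virial inequality $\int_a^b d\,dt\lesssim d(a)+d(b)$. This device comes from the work of Duyckaerts and Merle \cite{DM} and Duyckaerts and Roudenko \cite{DR} at the threshold energy. We observe that it remains valid above the threshold as long as $d\gg\e$.

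\item \emph{Scattering.} We use a criterion modeled on that of Tao \cite{Tao}, as Dodson and Murphy \cite{DoM} did below the ground state (see also \cite{GN4} for the 4D Zakharov system). It replaces the induction on energy. It also means that the virial has to be monotone only where $\|u\|_4$ is bounded below.

\item \emph{The manifolds.} An unstable direction comes from Krein's fixed point argument \cite{Krein} and the linearized virial identity. The invariant cone method (see \cite{BJ}), applied to the time-one map, then replaces the bilinear and normal form estimates for differences of solutions.
\end{itemize}

\subsection{Notation and quoted results}
Constants may depend on $\alpha$. We write $r=|x|$, $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, $\langle f|g\rangle=\re\int f\bar g\,dx$, and $\|\uu\|^2=\|u\|_{H^1}^2+\|N\|_2^2$. Let $\td:=\min(d,1)$, and $d(t):=d(\uu(t))$ along a solution. Statements for negative time follow from the symmetry $\uu(t)\mapsto\overline{\uu(-t)}$. Gauge invariance refers to $(u,N)\mapsto(e^{i\theta}u,N)$. The radial Sobolev inequality gives
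\begin{equation}\label{rad}
 \int_{r>R}|u|^4dx\lesssim R^{-2}\|u\|_2^3\|\nabla u\|_2 .
\end{equation}
We quote three groups of published results, all of which are also inputs to \cite{GN26}.

\smallskip
(A) \emph{Local theory} \cite{BC,GTV}. The system \eqref{Z} is solved in $\HH$ by contraction, on a time interval depending only on $\|\uu(0)\|$, and higher regularity persists. Since the nonlinearity is polynomial, the map from data to solutions in $C(I;\HH)$ is smooth for each compact interval $I$ of existence. Comparison with the standing wave gives a constant $C_0$ such that every solution satisfies
\begin{equation}\label{lip}
 \td(t)\le C_0\,\td(s)\qquad(|t-s|\le1).
\end{equation}

(B) \emph{The ground state} \cite{W,Kwong,CGNT}. Let $m:=\|Q\|_2^2$. Then $\|\nabla Q\|_2^2=3m$ and $\|Q\|_4^4=4m$, so that $E(\QQ)=M(\QQ)=m/2$ and $S(\QQ)=m$. The radial maximizers of $\|u\|_4^4/(\|u\|_2\|\nabla u\|_2^3)$ in $H^1$ are the nonzero complex multiples of the $Q_\mu$. The operator $L_+:=-\Delta+1-3Q^2$ has exactly one negative eigenvalue, which is simple, and has no radial kernel. Hence its form is coercive on a closed hyperplane of the real-valued functions in $H^1_{\rm rad}$.

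\smallskip
(C) \emph{Perturbation theory} \cite[Lemmas 4.2--4.3 and the Appendix]{GNW}. Let $\mathfrak S$ be the Strichartz space
\[
 L^\infty_t\HH\cap\bigl(\langle D\rangle^{-1}L^2_t\dot B^{2/5-\iota}_{q_1,2}\times L^2_t\dot B^{-1/4-\iota}_{q_2,2}\bigr),\qquad \tfrac1{q_1}=\tfrac3{10}-\tfrac\iota3,\quad\tfrac1{q_2}=\tfrac14-\tfrac\iota3,
\]
with a small $\iota>0$. Radial free solutions and small solutions of \eqref{Z} lie in $\mathfrak S(\R)$, and solutions in $\mathfrak S(0,\infty)$ scatter. Let $\uu_k$ be solutions whose data are bounded in $\HH$. Along a subsequence there are at most countably many profiles $\mathbf f^j\in\HH$ and times $t_k^j\to t^j\in\{0,\pm\infty\}$ such that:
\begin{itemize}
\item $\sum_j\|\mathbf f^j\|^2<\infty$ and $U(t_k^j)\uu_k(0)\rightharpoonup\mathbf f^j$;
\item there is a unique solution $\mathfrak u^j$ of \eqref{Z}, lying in $\mathfrak S$ near $t=-t^j$, with $\|\mathfrak u^j(t)-U(t)\mathbf f^j\|\to0$ as $t\to-t^j$;
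\item if $\mathfrak u^j(\cdot-t_k^j)\in\mathfrak S(0,\infty)$ for all $j$ once $k$ is large, then $\uu_k\in\mathfrak S(0,\infty)$ for large $k$.
\end{itemize}
This statement involves neither the ground state nor an energy threshold. It is used only for the small data Lemma \ref{L:small}, and it is the only place where normal forms and profiles enter. The main theorem of \cite{GNW} is not used.

\section{Localized virial identity}\label{s:vir}

The virial functional of \cite{GNW} is
\begin{equation}\label{K}
 K(\uu):=\|\nabla u\|_2^2+\tfrac14\|N\|_2^2-\int n|u|^2dx=2S(\uu)-\|u\|_2^2-\tfrac14\|N\|_2^2 .
\end{equation}
Let $\phi:=D^{-1}\im N\in\dot H^1$. The wave equation in \eqref{Z} reads
\begin{equation}\label{wave}
 n_t=\alpha\Delta\phi,\qquad \phi_t=\alpha(n-|u|^2).
\end{equation}
For radial $f\in\dot H^1$ let $\Lambda f:=r^{-1}(rf)_r$. Integration by parts gives $\|\Lambda f\|_2=\|\nabla f\|_2$. Hence $W:=n+i\Lambda\phi$ has the same real part and the same $L^2$ norm as $N$.

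Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R\ge1$ put $\chi_R(r):=\chi(r/R)$, $h(r):=\int_0^r\chi_R^2$, and
\begin{align*}
 V_R(\uu)&:=\frac12\int h\,\bigl[\im(u\bar u_r)-\alpha^{-1}n\Lambda\phi\bigr]dx,\\
 K_R(\uu)&:=\int\Bigl[h'\bigl(|\Lambda u|^2+\tfrac14|W|^2\bigr)-\tfrac12\bigl(h'+\tfrac hr\bigr)n|u|^2-\tfrac14h'''|u|^2\Bigr]dx .
\end{align*}
Since $0\le h\le\min(r,2R)$ for $r\geq 0$, we have $|V_R(\uu)|\lesssim R\|\uu\|^2$.

\begin{prop}[Localized virial identity]\label{P:vir}
Every solution of \eqref{Z} in $\HH$ satisfies $\partial_tV_R(\uu)=K_R(\uu)$.
\end{prop}

\begin{proof}
By (A) it suffices to treat smooth solutions. Extend radial functions evenly to $r\in\R$, and put $z:=r\bar u$, $p:=rn$, $q:=r\Lambda\phi$ and $f:=r|u|^2$. Then
\begin{equation}\label{1D}
 iz_t+z_{rr}+nz=0,\qquad p_t=\alpha q_r,\qquad q_t=\alpha(p-f)_r .
\end{equation}
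The momentum identities of these equations are
\begin{align*}
 \partial_t\im(\bar zz_r)&=\tfrac12(|z|^2)_{rrr}-2(|z_r|^2)_r+rn_rf,\\
 -\alpha^{-1}\partial_t(pq)&=-\tfrac12(p^2+q^2)_r+rnf_r .
\end{align*}
The two source terms add up to $r(nf)_r$. Multiply the sum by $h/2$ and integrate by parts over $\R$. Since $(rh)'nf=r^2(h'+h/r)n|u|^2$, this gives the claim.
\end{proof}

To compare $K_R$ with $K$, we use the error term
\begin{equation}\label{err}
 \cE_R:=\int_{r>R}|n||u|^2dx+R^{-2}\|u\|_2^2\lesssim R^{-1}\|N\|_2\|u\|_2^{3/2}\|\nabla u\|_2^{1/2}+R^{-2}\|u\|_2^2,
\end{equation}
where the bound follows from \eqref{rad}.

\begin{lem}
Uniformly for $R\ge1$,
\begin{equation}\label{cmp}
 K_R(\uu)=K(\chi_Ru,\chi_RW)+O(\cE_R),\qquad K_R(\uu)\le K(\uu)+O(\cE_R).
\end{equation}
Moreover $\omega_R:=\|K_R'(\QQ)-K'(\QQ)\|\to0$ as $R\to\infty$, and if $d=d(\uu)\le1$ then
\begin{equation}\label{near}
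 |V_R(\uu)|\le C(1+\alpha^{-1})Rd,\qquad |K_R(\uu)-K(\uu)|\le(\omega_R+Cd)d
\end{equation}
with an absolute constant $C$.
\end{lem}

\begin{proof}
For \eqref{cmp}, use that $h=r$ on $[0,R]$, that $h'=\chi_R^2\le1$ and $|h'''|\lesssim R^{-2}$, and that
\[
 \|\chi_R\Lambda u\|_2^2=\|\nabla(\chi_Ru)\|_2^2+\int\chi_R\chi_R''|u|^2dx .
\]
The functionals $V_R$, $K_R$ and $K$ are gauge invariant and vanish at $\QQ$. For $K_R$ this follows from Proposition \ref{P:vir} applied to the standing wave. The bound on the quadratic form $V_R$ is then clear. Finally, $K_R-K$ is an integral over $r>R$ of $|\Lambda u|^2$, $|W|^2$, $|u|^2$ and $n|u|^2$ with uniformly bounded coefficients. So its first derivative at $\QQ$ tends to $0$, and its second derivative is bounded on $\{d\le1\}$ uniformly in $R$.
\end{proof}

\section{Variational analysis}\label{s:var}

\subsection{Near the ground state}
We use the following elementary fact three times.

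\begin{lem}\label{L:lin}
Let $H$ be a bounded symmetric bilinear form on a real Hilbert space, and write $H(v):=H(v,v)$. Suppose that $H$ is coercive on a closed hyperplane and that $H(e)<0$. Then $H$ is coercive on $\{v\mid H(e,v)=0\}$.
\end{lem}

\begin{proof}
The vector $e$ is not in the hyperplane, so $v+te$ lies in it for some $t$. If $H(e,v)=0$, then $H(v)=H(v+te)+t^2|H(e)|\gtrsim\|v+te\|^2+t^2\gtrsim\|v\|^2$.
\end{proof}

If $d(\uu)$ is small, choose $\theta$ with $e^{i\theta}\int Q^3u\,dx>0$ and put $\pi(\uu):=(e^{i\theta}u,N)-\QQ$. Since $\int Q^3u\,dx$ is the complex $H^1$ product of $u$ and $Q$, we have $\|\pi(\uu)\|=d(\uu)$. The pair $(\theta,\pi(\uu))$ is a smooth coordinate system, and $\pi$ takes values in
\[
 \HH_0:=\{\vv=(v,w)\in\HH\mid\langle Q^3|\im v\rangle=0\}.
\]
With $L_-:=L_++2Q^2$, expansion around $\QQ$ gives
\begin{gather}
 S(\QQ+\vv)=m+H(\vv)-\tfrac12\langle w||v|^2\rangle,\qquad K(\QQ+\vv)=\ell(\vv)+O(\|\vv\|^2),\label{exp}\\
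 H(\vv):=\tfrac12\langle L_+\re v|\re v\rangle+\tfrac12\langle L_-\im v|\im v\rangle+\tfrac14\|w-2Q\re v\|_2^2,\notag\\
 \ell(\vv):=-2\langle Q|v\rangle-\tfrac12\langle Q^2|w\rangle .\notag
\end{gather}
Let $e_1:=rQ_r+\frac32Q$ and $\ee:=(e_1,2Qe_1-Q^2)\in\HH_0$. From $L_+Q=-2Q^3$ and $L_+(rQ_r+Q)=-2Q$ we get $L_+e_1=-2Q-Q^3$, and therefore
\begin{equation}\label{e}
 2H(\ee,\vv)=\ell(\vv),\qquad 2H(\ee)=\ell(\ee)=-m .
\end{equation}

\begin{lem}\label{L:near}
The form $H$ is coercive on $\HH_0\cap\ker\ell$. There are absolute constants $A\ge1$ and $\delta_1\in(0,1)$ such that $|K(\uu)|\ge d(\uu)/A$ whenever $\uu\in\HH^\e$ and $A\e\le d(\uu)\le\delta_1$.
\end{lem}

\begin{proof}
By (B) and Lemma \ref{L:lin} with $e=Q$, the form of $L_+$ is coercive on real radial functions orthogonal to $Q^3$. So is that of $L_-\ge L_+$. Thus $H$ is coercive on the hyperplane $\langle Q^3|\re v\rangle=0$ of $\HH_0$. The first claim now follows from \eqref{e} and Lemma \ref{L:lin}.

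Split $\vv=\pi(\uu)$ into a multiple of $\ee$ and an element of $\ker\ell$. By \eqref{exp},
\[
 d^2=\|\vv\|^2\lesssim H(\vv)+\ell(\vv)^2/m\le\e^2+K(\uu)^2/m+O(d^3).
\]
Hence $d\le C(\e+|K|)$ for small $d$, with some $C\ge1$. Take $A=2C$.
\end{proof}

\subsection{Away from the ground state}
Normalize the norms by their values at $\QQ$:
\[
 X:=\|\nabla u\|_2/\sqrt{3m},\qquad Y:=\|N\|_2/\sqrt{4m},\qquad Z:=\|u\|_2/\sqrt m .
\]
The Cauchy--Schwarz inequality and (B) give
\begin{equation}\label{GN}
 \int n|u|^2dx\le\|N\|_2\|u\|_4^2\le4mX^{3/2}YZ^{1/2}.
\end{equation}
We combine this with $4X^{3/2}s^{1/2}\le3X^2+s^2$, taking $s=Y$ and $s=Y^2Z$. Together with \eqref{K}, this yields
\begin{gather}
 m(1-\sqrt{YZ})(3X^2+Y^2)\le K=2S-m(Y^2+Z^2),\label{Kb}\\
 2S/m\ge3X^2+2Y^2+Z^2-4X^{3/2}YZ^{1/2}\ge Z^2+\bigl(2-(YZ)^2\bigr)Y^2 .\label{Sb}
\end{gather}
If $S\le2m$ and $K\ge0$, then \eqref{Kb} bounds $Y$ and $Z$, and \eqref{Sb} bounds $X$. We may therefore fix $B$ such that
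\begin{equation}\label{B}
 \|\uu\|\le B\quad\text{if } d(\uu)\le1,\text{ or if }S(\uu)\le2m\text{ and }K(\uu)\ge0 .
\end{equation}
If $K<0$, then \eqref{GN} gives $3X^{1/2}\le4YZ^{1/2}$. Inserting this in \eqref{err}, we obtain
\begin{equation}\label{errneg}
 K(\uu)<0\implies\cE_R\lesssim R^{-1}Z^2(1+Y^2).
\end{equation}

\begin{lem}\label{L:far}
For each $\delta>0$ there is $\kappa\in(0,\frac12)$ such that $S(\uu)\le(1+\kappa)m$ and $d(\uu)\ge\delta$ imply $|YZ-1|\ge2\kappa$.
\end{lem}

\begin{proof}
Otherwise there is a sequence with $\limsup S\le m$, $YZ\to1$ and $d\ge\delta$. By \eqref{Sb} we have $\limsup(Y^2+Z^2)\le2$, so $Y,Z\to1$. Both inequalities in \eqref{Sb} then become equalities in the limit. The second forces $X\to1$, and the first forces $\int n|u|^2dx\to4m$. By \eqref{GN} we get $\|u\|_4^4\to4m$, and hence $\|N-|u|^2\|_2\to0$.

Along a subsequence, $u$ converges weakly in $H^1_{\rm rad}$ and strongly in $L^4$. The limit has $X,Z\le1$ and $\|u\|_4^4=4m$. By (B) it has $X=Z=1$ and equals $e^{i\theta}Q$ for some $\theta$. So the convergence is strong in $H^1$ and $d\to0$, a contradiction.
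\end{proof}

\subsection{Monotonicity of the localized virial}
Divide $\{\uu\in\HH^\e\mid d(\uu)\ge A\e\}$ into the part $\cK^\e_+$ where $K\ge0$ and the part $\cK^\e_-$ where $K<0$.

\begin{prop}\label{P:mono}
There is $\e_1\in(0,\sqrt m)$ such that the following hold for $0<\e\le\e_1$. The only zero of $K$ in $\cK_+^\e$ is $\uu=0$. For all $b,\eta>0$ there are $R\ge1$ and $c>0$, independent of $\e$, such that
\begin{align}
 K_R(\uu)&\ge c\,\td(\uu)&&\text{if }\uu\in\cK^\e_+\text{ and }\|u\|_4\ge\eta,\label{pos}\\
 K_R(\uu)&\le-c\,\td(\uu)(1+\|N\|_2^2)&&\text{if }\uu\in\cK^\e_-\text{ and }\|u\|_2\le b.\label{neg}
\end{align}
\end{prop}

In particular, on a time interval where $d\ge A\e$, a solution in $\HH^\e$ stays in one of the two sets $\cK_\pm^\e$.

\begin{proof}
By \eqref{near} and Lemma \ref{L:near}, there are absolute constants $\delta\in(0,\delta_1]$ and $R_0$ such that $|K_R-K|\le d/2A\le|K|/2$ when $A\e\le d\le\delta$ and $R\ge R_0$. Thus
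\begin{equation}\label{mnear}
 (\operatorname{sign}K)\,K_R\ge d/2A\qquad(A\e\le d\le\delta,\ R\ge R_0),
\end{equation}
which proves all the claims in this region. For $d\ge\delta$, take $\kappa$ from Lemma \ref{L:far} and let $\e_1^2:=\kappa m$. There are two cases.

If $YZ\ge1+2\kappa$, then $Y^2+Z^2\ge2+4\kappa$. So the identity in \eqref{Kb} gives
\[
 K\le-\tfrac12\kappa m(Y^2+Z^2)\le-\tfrac14\kappa m(1+Y^2).
\]
Hence $\uu\in\cK^\e_-$, and \eqref{neg} follows from \eqref{cmp} and \eqref{errneg} for large $R$.

If $YZ\le1-2\kappa$, then \eqref{Kb} gives $K\ge\kappa m(3X^2+Y^2)$. Hence $\uu\in\cK_+^\e$, $\|\uu\|\le B$, and $K>0$ unless $\uu=0$. The product $YZ$ does not increase when $\uu$ is replaced by $(\chi_Ru,\chi_RW)$. So \eqref{cmp}, \eqref{Kb} and \eqref{err} give
\[
 K_R(\uu)\ge\kappa\|\nabla(\chi_Ru)\|_2^2-O(R^{-1}).
\]
By \eqref{rad}, $\|\nabla(\chi_Ru)\|_2^3\gtrsim\|\chi_Ru\|_4^4\ge\eta^4-O(R^{-2})$. This proves \eqref{pos} for large $R$.
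\end{proof}

\section{Scattering criterion}

In this section we show that a solution which does not scatter satisfies the lower bound on $\|u\|_4$ required in \eqref{pos}. Recall that $\|e^{-it\Delta}f\|_4\to0$ as $t\to\infty$ for each $f\in H^1$.

\begin{lem}\label{L:small}
For each $b>0$ there is $\eta_0(b)>0$ such that every solution with $\|\uu(0)\|\le b$ and $\sup_{t\ge0}\|e^{-it\Delta}u(0)\|_4\le\eta_0(b)$ scatters as $t\to\infty$.
\end{lem}

\begin{proof}
Otherwise apply (C) to a sequence of non-scattering solutions with $\|\uu_k(0)\|\le b$ for which the supremum tends to $0$. If $t^j\in\{0,+\infty\}$, the first component of $\mathbf f^j$ vanishes. Then $\mathfrak u^j=U(t)\mathbf f^j$, which lies in $\mathfrak S(\R)$. If $t^j=-\infty$, then $\mathfrak u^j(\cdot-t_k^j)\in\mathfrak S(0,\infty)$ for large $k$ by construction. All but finitely many $\mathfrak u^j$ are small, so one threshold for $k$ serves all $j$. Hence $\uu_k$ scatters for large $k$, a contradiction.
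\end{proof}

\begin{lem}\label{L:crit}
There are $\eta,\delta_2>0$ with the following property. Let $\uu$ be a solution which does not scatter forward in time, with $\|\uu(t)\|\le B$ on $[0,T]$. Suppose that
\[
 \text{\rm(a)}\ \ \sup_{t\ge T}\|e^{-it\Delta}u(0)\|_4\le\eta\qquad\text{or}\qquad\text{\rm(b)}\ \ d(0)\le\delta_2 .
\]
Then $\|u(T)\|_4>\eta$.
\end{lem}

\begin{proof}
Suppose that (a) holds and $\|u(T)\|_4\le\eta$. Let $L,R\ge1$ and $T':=\max(T-L,0)$. For $t\ge T$, Duhamel's formula gives
\[
 e^{-i(t-T)\Delta}u(T)-e^{-it\Delta}u(0)=-i\Bigl(\int_0^{T'}+\int_{T'}^T\Bigr)e^{-i(t-s)\Delta}(nu)(s)\,ds=:I_1+I_2 .
\]
Since $\|nu\|_1\le B^2$, the dispersive estimate gives $\|I_1\|_\infty\lesssim L^{-1/2}$. Also $I_1=e^{-i(t-T')\Delta}u(T')-e^{-it\Delta}u(0)$ is bounded in $L^2$. Hence $\|I_1\|_4\lesssim L^{-1/4}$. The $L^{4/3}\to L^4$ estimate gives
\[
 \|I_2\|_4\lesssim\int_{T'}^T(t-s)^{-3/4}\|n(s)\|_2\|u(s)\|_4\,ds\lesssim L^{1/4}\sup_{T'\le s\le T}\|u(s)\|_4 .
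\]
The local mass identity implies $|\partial_s\|\chi_Ru\|_2^2|\lesssim1/R$. With \eqref{rad} we get, for $T'\le s\le T$,
\[
 \|u(s)\|_4^4\lesssim\|\chi_Ru(s)\|_2\|u(s)\|_6^3+R^{-2}\lesssim(R^{3/2}\eta^2+L/R)^{1/2}+R^{-2}.
\]
Choose $L$ large, then $R$ large, and then $\eta<\|Q\|_4$ small. We obtain $\|e^{-i(t-T)\Delta}u(T)\|_4\le\eta_0(B)$ for all $t\ge T$. So $\uu$ scatters by Lemma \ref{L:small}, a contradiction.

For (b), fix $T_0$ such that $\|e^{-it\Delta}Q\|_4\le\eta/2$ for $t\ge T_0$, and take $\delta_2$ small. If $T\ge T_0$, then (a) holds. If $T\le T_0$, then $\|u(T)\|_4$ is close to $\|Q\|_4>\eta$ by (A).
\end{proof}

\section{One-pass theorem}\label{s:one}

The following statement takes the place of the ejection lemma, the one-pass theorem and the scattering argument of \cite{GN26}.

\begin{thm}\label{T:one}
There are $\e_*\in(0,\e_1]$ and $C_*\ge A$, with $C_*\e_*<1$, such that the following holds. Let $\uu$ be a solution in $\HH^\e$ with $0<\e\le\e_*$. Let $t_1$ be a time such that either
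\begin{enumerate}
\item[(i)] $d(t)\ge A\e$ for all $t\in[t_1,T^*)$, or
\item[(ii)] $d(t_1)>C_*\e$, and $d(t)\le A\e$ for some $t<t_1$.
\end{enumerate}
Then, forward in time, $\uu$ scatters if $K(\uu(t_1))\ge0$ and grows up if $K(\uu(t_1))<0$.
\end{thm}

\begin{proof}
Suppose that the conclusion fails.

\emph{Case} (i). The solution stays in one of $\cK_\pm^\e$ for $t\ge t_1$. In $\cK_-^\e$ it is bounded, because it does not grow up. In $\cK_+^\e$ it is bounded by $B$, and Lemma \ref{L:crit}(a) gives $\|u(t)\|_4>\eta$ for large $t$. In both cases $T^*=\infty$, and Proposition \ref{P:mono} provides $R$ and $c$ such that $\partial_tV_R=K_R$ has a fixed sign and modulus at least $cA\e$ for large $t$. This is impossible, since $V_R$ is bounded.

\emph{Case} (ii). Let $(t_0,t_2)$ be the component of $\{t\mid d(t)>A\e\}$ containing $t_1$. By Case (i) we have $t_2<T^*$, so $d(t_0)=d(t_2)=A\e$. In particular $\|u\|_2\le B$. On $[t_0,t_2]$ the solution stays in one of $\cK^\e_\pm$. If it is in $\cK^\e_+$, then $\|u\|_4>\eta$ on this interval by Lemma \ref{L:crit}(b), provided that $A\e_*\le\delta_2$.

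Take $R$ and $c$ from Proposition \ref{P:mono} for $b=B$ and this $\eta$. They depend neither on $\uu$ nor on $\e$. By Proposition \ref{P:vir} and \eqref{near},
\[
 \int_{t_0}^{t_2}\td(t)\,dt\le c^{-1}\bigl|V_R(\uu(t_2))-V_R(\uu(t_0))\bigr|\le C_1\e
\]
with a constant $C_1\ge A$. Hence $\td(s)\le C_1\e$ for some $s\in[t_1-1,t_1]$. Indeed, we can take $s=t_0$ if $t_1-t_0\le1$, and otherwise we use the integral bound. Now \eqref{lip} gives $\td(t_1)\le C_0C_1\e$. This contradicts (ii) if $C_*:=C_0C_1$ and $C_*\e_*<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Decrease $\e_*$ so that $\|u\|_4\ge\|Q\|_4/2$ whenever $d(\uu)\le C_*\e_*$. Take $C=C_*$ and any $\epsilon\le\e_*$. A scattering solution is bounded for $t\ge0$ and has $\|u(t)\|_4\to0$, so the three cases exclude each other.

Suppose that $\uu$ neither scatters nor grows up. Then (i) fails for $t_1=0$, so $d(t_0)<A\e$ for some $t_0\ge0$. Since (ii) fails for every $t_1>t_0$, we have $d\le C_*\e$ on $[t_0,T^*)$. Finally $T^*=\infty$ by (A).
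\end{proof}

We record two consequences of this proof. First, the orbit of a trapped solution in $\HH^\e$ meets $\{d<A\e\}$. Second, since $S-m\lesssim d^2$ for small $d$, we may use (ii) with $\e\sim d(0)$ to get
\begin{equation}\label{stay}
 \sup_{t\ge0}d(t)\lesssim d(0)\quad\text{if $\uu$ is trapped forward in time and $d(0)$ is small.}
\end{equation}

\section{Manifold of trapped solutions}\label{s:mfd}

Until $\epsilon$ is fixed in the proof of Theorem \ref{T2}, the sets $\cS_\pm,\cB_\pm,\cT_\pm$ are taken in $\HH^{\e_*}$.

\subsection{Stability of scattering and growup}

\begin{prop}\label{P:open}
The sets $\cS_+$ and $\cB_+$ are open.
\end{prop}

\begin{proof}
If $\uu$ scatters, then $\uu(T)$ stays bounded and $\sup_{t\ge0}\|e^{-it\Delta}u(T)\|_4\to0$ as $T\to\infty$. By (A) and Lemma \ref{L:small}, nearby solutions scatter too.

For $\cB_+$ we show that a solution in $\HH^{\e_*}\setminus\cB_+$ with $\|\uu(0)\|\le b$ is bounded for $t\ge0$ by a constant depending only on $b$. By (A) such a bound passes to limits, so that $\HH^{\e_*}\setminus\cB_+$ is relatively closed.

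Let $t_1\ge0$ with $\|\uu(t_1)\|>B$. By \eqref{B} we have $K<0$ and $d>1$ at $t_1$. Hence both (i) and (ii) of Theorem \ref{T:one} fail for $\e=\e_*$. So there is $t_2>t_1$ such that $d(t_2)=A\e_*$ and $\uu\in\cK_-^{\e_*}$ on $[0,t_2]$. The norms at both ends of this interval are controlled. Thus \eqref{neg} and Proposition \ref{P:vir} give
\[
 \int_0^{t_2}(1+\|N\|_2^2)\,dt\lesssim_b1 .
\]
By \eqref{wave} and $\|\phi\|_6\lesssim\|N\|_2$, the quantity $G:=\alpha^{-1}\int\chi n\phi\,dx$ satisfies $|G|\lesssim\|N\|_2^2$ and $\partial_tG=-\int\chi n|u|^2dx+O(\|N\|_2^2)$. Using $K<0$ and \eqref{errneg}, we find
\[
 \|\nabla u\|_2^2\le\int\chi n|u|^2dx+\cE_1\le-\partial_tG+C_b(1+\|N\|_2^2).
\]
Therefore $\int_0^{t_2}\|\nabla u\|_2^2\,dt\lesssim_b1$.

It remains to turn this into a pointwise bound. Let $0\le t'\le t\le t_2$ and $n^0:=\re e^{i\alpha(t-t')D}N(t')$. By \eqref{1D} we have $(\partial_t\mp\alpha\partial_r)(p\pm q)=\mp\alpha f_r$. Hardy's inequality gives $\|f\|_{L^\infty(\R)}\le\|f_r\|_{L^1(\R)}\lesssim\|\nabla u\|_2^2$. Integrating along characteristics, we obtain at time $t$
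\[
 \Bigl|\int(n-n^0)|u|^2dx\Bigr|\lesssim\|r(n-n^0)\|_{L^1(\R)}\|f\|_{L^\infty(\R)}\lesssim\|\nabla u(t)\|_2^2\int_{t'}^t\|\nabla u\|_2^2\,ds .
\]
Divide $[0,t_2]$ into $O_b(1)$ intervals $[t',t'']$ on each of which the last integral is so small that the left side is at most $\frac12\|\nabla u(t)\|_2^2$. On such an interval,
\[
 \tfrac12\|\uu(t)\|^2\le2S+\int n^0|u|^2dx\le4m+C_b\|N(t')\|_2\|\uu(t)\|^{3/2}.
\]
This bounds $\|\uu(t)\|$ in terms of $\|\uu(t')\|$ and $b$. Iterating over the intervals, we get $\|\uu(t_1)\|\lesssim_b1$.
\end{proof}

\subsection{Linearized flow and its spectrum}
For small $\vv\in\HH_0$ let $\Phi_t(\vv):=\pi(\uu(t))$, where $\uu$ is the solution with $\uu(0)=\QQ+\vv$. By (A) and gauge invariance, $\Phi_t$ is a local flow of smooth maps which fixes $0$ and preserves $S(\QQ+\cdot)$. So $P_t:=\Phi_t'(0)$ is a strongly continuous group on $\HH_0$ which preserves $H$. Time reversal gives $P_t\bar\vv=\overline{P_{-t}\vv}$.

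\begin{lem}\label{L:eig}
There are $\lambda>1$ and $\g_\pm\in\HH_0$ such that
\[
 \g_-=\bar\g_+,\qquad P_1\g_\pm=\lambda^{\pm1}\g_\pm,\qquad \ell(\g_\pm)<0,\qquad H(\g_\pm)=0,\qquad 2H(\g_+,\g_-)=-1 .
\]
\end{lem}

\begin{proof}
By \eqref{e} and Lemma \ref{L:near}, the set
\[
 \Gamma:=\{\vv\in\HH_0\mid H(\vv)\le0,\ \ell(\vv)=-m\}=\ee+\{\vv\in\HH_0\cap\ker\ell\mid H(\vv)\le m/2\}
\]
is nonempty, convex and weakly compact. For $\vv\in\Gamma$ we have $P_t\vv\ne0$ and $H(P_t\vv)\le0$. So $\ell(P_t\vv)$ never vanishes, and it is negative by continuity. Thus $\vv\mapsto-mP_1\vv/\ell(P_1\vv)$ is a weakly continuous map of $\Gamma$ into itself. The Schauder--Tychonoff theorem gives $\g\in\Gamma$ and $\lambda>0$ with $P_1\g=\lambda\g$.

Integrate Proposition \ref{P:vir} over $[0,1]$, and differentiate with respect to the data at $\QQ$ in the direction $\g$. This gives
\[
 (\lambda-1)V_R'(\QQ)\g=\int_0^1K_R'(\QQ)P_t\g\,dt\longrightarrow\int_0^1\ell(P_t\g)\,dt<0\qquad(R\to\infty).
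\]
Hence $\lambda\ne1$, and $H(\g)=\lambda^2H(\g)$ forces $H(\g)=0$. The vector $\bar\g\in\Gamma$ has the eigenvalue $1/\lambda$. Since $0\ne\g-\bar\g\in\ker\ell$, we have $-2H(\g,\bar\g)=H(\g-\bar\g)>0$. It remains to exchange $\g$ and $\bar\g$ if $\lambda<1$, and to multiply both by a positive constant.
\end{proof}

Write $\vv\in\HH_0$ as $a_+\g_++a_-\g_-+\gamma$ with $H(\g_\pm,\gamma)=0$, and identify it with $(a_+,a_-,\gamma)$. Then $H(\vv)=-a_+a_-+H(\gamma)$. Lemma \ref{L:lin} with $e=\g_++\g_-$ shows that $H(\gamma)\sim\|\gamma\|^2$. So
\[
 |\vv|:=\max\bigl(|a_+|,|a_-|,H(\gamma)^{1/2}\bigr)
\]
is an equivalent norm. The map $P_1$ multiplies $a_\pm$ by $\lambda^{\pm1}$ and acts isometrically on $\gamma$.

\subsection{Center-stable and center-unstable manifolds}
Write $\xi:=(a_-,\gamma)$.

\begin{prop}\label{P:graph}
For each $\tau\in(0,\frac12]$ there are $\rho>0$ and a $\tau$-Lipschitz function $F$ on $\{|\xi|<\rho\}$, with $F(0)=0$, such that the following holds for $|\vv|<\rho$. The point $\QQ+\vv$ lies in $\cB_+$, $\cT_+$ or $\cS_+$ according as $a_+-F(\xi)$ is positive, zero or negative.
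\end{prop}

\begin{proof}
Take $\sigma>0$ with $\lambda-\sigma/\tau\ge1+\sigma$, and a ball about $0$ on which $\Phi_1-P_1$ is $\sigma$-Lipschitz. Suppose that the difference $(a,\zeta)$ of two points $(a_+,\xi)$ of this ball satisfies $|a|>\tau|\zeta|$. Its norm is then at most $|a|/\tau$. So the difference $(a',\zeta')$ of their images under $\Phi_1$ satisfies
\[
 |a'|\ge(\lambda-\sigma/\tau)|a|\ge(1+\sigma)|a|>\tau|\zeta|+\sigma|a|\ge\tau|\zeta'| .
\]
By iteration, the two orbits cannot both stay in the ball. If $\rho$ is small, then by \eqref{stay} every trapped orbit starting in $\{|\vv|<\rho\}$ does stay in it. Therefore
\begin{equation}\label{cone}
 |a_+^1-a_+^0|\le\tau|\xi^1-\xi^0|\quad\text{for any two trapped points with }|\vv^j|<\rho .
\end{equation}

The origin is trapped, so the two convex sets $\{|\vv|<\rho,\ \pm a_+>\tau|\xi|\}$ contain no trapped point. By Proposition \ref{P:open}, each of them lies entirely in $\cB_+$ or entirely in $\cS_+$. For small $s>0$ they contain the points $\pm s(\g_++\g_-)$, where $S<m$ and $\mp K>0$ by \eqref{exp}. Along a solution with $S<m$, the distance $d$ has a positive lower bound, so Theorem \ref{T:one}(i) applies with a small $\e$. Hence the upper set lies in $\cB_+$ and the lower one in $\cS_+$.

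For fixed $\xi$, the segment $|a_+|<\rho$ thus meets both of the disjoint open sets $\cB_+$ and $\cS_+$. So it contains a trapped point $a_+=F(\xi)$. By \eqref{cone} this point is unique and $F$ is $\tau$-Lipschitz. By connectedness, the part of the segment above it lies in $\cB_+$, and the part below it in $\cS_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We will choose $\tau$ small, and then $\epsilon\le\min(\e_*,\tau)$ with $\epsilon\ll\rho$. On $\{|\vv|<\rho\}$ define
\[
 \bb=(b_+,b_-,\gamma):=\bigl(a_+-F(a_-,\gamma),\ a_--F(a_+,\bar\gamma),\ \gamma\bigr).
\]
The map $\vv\mapsto\bb$ fixes $0$ and differs from the identity by a $\tau$-Lipschitz map. So it is bi-Lipschitz onto an open set containing $\{|\bb|<\rho/2\}$, and $\vv(\bb)-\bb$ is $2\tau$-Lipschitz. By Proposition \ref{P:graph} and time reversal, in the coordinates $(\theta,\bb)$ we have
\begin{equation}\label{chart}
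 \cB_\pm=\{b_\pm>0\},\qquad\cT_\pm=\{b_\pm=0\},\qquad\cS_\pm=\{b_\pm<0\}.
\end{equation}
This proves (1). The orbit of every point of $\cT_+\cup\cT_-$ meets the open set
\[
 \mathcal N:=\{\uu\in\HH^\epsilon\mid d(\uu)<A\epsilon\},
\]
which lies in the domain of these coordinates. The flow maps are local diffeomorphisms preserving all six sets. So (2) follows from \eqref{chart} and Proposition \ref{P:open}.

For (4), suppose that $\|\uu(0)\|>B$, so that $K<0$ and $d>1$ at $t=0$. If $d(t)\le A\epsilon$ for some $t<0$, then $\uu(0)\in\cB_+$ by Theorem \ref{T:one}(ii). Otherwise $\uu(0)\in\cB_-$ by Theorem \ref{T:one}(i), applied backward. Thus $\HH^\epsilon\setminus(\cB_+\cup\cB_-)$ is bounded. Each of the other five intersections contains an unbounded orbit.

We prove (3) in three steps. The reduction in Step 3 follows \cite{GN26}.

\emph{Step 1: $\HH^\epsilon$ is path-connected.} We have $S=J(u)+\frac14\|N-|u|^2\|_2^2$, where $J(u):=\frac12\|u\|_{H^1}^2-\frac14\|u\|_4^4$. Moving $N$ linearly to $|u|^2$ reduces the claim to the set $\{J<m+\epsilon^2\}$. Along each ray from $0$, the function $J$ first increases and then decreases to $-\infty$. So each $u$ can be joined to $0$ or to $\{J<0\}$ without increasing $J$. The set $\{J<0\}=\{sf\mid\|f\|_{H^1}=1,\ s>\sqrt2\|f\|_4^{-2}\}$ is path-connected. It is joined to $0$ by the ray through $Q$, on which $J\le m$.

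\emph{Step 2: connectedness near the ground state.} There is a constant $C_2$, independent of $\tau$ and $\epsilon$, such that $|\bb|<C_2\epsilon$ on $\mathcal N$. On this ball put $\Sigma(\bb):=S(\QQ+\vv(\bb))-m$. By \eqref{exp},
\[
 \Sigma(\bb)-H(\bb)=H\bigl(\vv(\bb)-\bb,\vv(\bb)+\bb\bigr)+(\text{a cubic form in }\vv(\bb)).
\]
This function vanishes at $0$ and has Lipschitz constant $O(\tau\epsilon)$. So for small $\tau$ and $0\le t\le1$,
\[
 \Sigma(t\bb)\le t^2H(\bb)+\epsilon^2/4,\qquad \Sigma(\bb)-\Sigma(t\bb)\ge(1-t^2)H(\bb)-(1-t)\epsilon^2/4 .
\]
We use the first inequality if $H(\bb)\le\epsilon^2/2$, and the second otherwise. They show that $\{|\bb|<C_2\epsilon,\ \Sigma(\bb)<\epsilon^2\}$ is a star-shaped neighborhood of $0$.

Let $\mathcal X$ be any of the fifteen sets in (3). By \eqref{chart} it corresponds to a convex cone. The intersection of a convex cone with a star-shaped neighborhood of $0$ is path-connected, since any two of its points can be contracted radially into a small ball. By gauge invariance, all of $\mathcal X\cap\mathcal N$ lies in one path component of $\mathcal X$.

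\emph{Step 3: every path component $\mathcal Y$ of $\mathcal X$ meets $\mathcal N$.} The set $\mathcal Y$ is invariant under the flow, so the claim is clear if $\mathcal X\subset\cT_+\cup\cT_-$. Otherwise $\mathcal X$ and $\mathcal Y$ are open. Since $\mathcal Y\neq\HH^\epsilon$, Step 1 shows that $\mathcal Y$ has a boundary point in $\HH^\epsilon$. This point lies in $\cT_+\cup\cT_-$, for otherwise Proposition \ref{P:open} would give a ball around it inside $\mathcal X$, and hence inside $\mathcal Y$. So its orbit meets $\mathcal N$, and by (A) so do the orbits of nearby points of $\mathcal Y$.
\end{proof}

\subsection{Stable and unstable manifolds}

\begin{proof}[Proof of Theorem \ref{T3}]
The scaling $(u,N)\mapsto(\mu u,\mu^2N)(\mu^2t,\mu x)$ replaces $(\alpha,E,M)$ by $(\mu\alpha,\mu E,M/\mu)$. As $\alpha$ is arbitrary, for the classification we may assume $S\le m$. Then Theorem \ref{T:one} applies with every $\e\le\e_*$. Suppose that $\uu$ is neither $0$ nor a standing wave. Then $d(t)>0$ for all $t$, and $K$ has a fixed sign by Proposition \ref{P:mono}.

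If $d(t)\not\to0$ as $t\to T^*$, then (i) or (ii) holds for some $\e$ and $t_1$. So the sign of $K$ decides between forward scattering and growup, and likewise backward. If $d(t)\to0$, then (ii) holds backward in time, so $\uu$ scatters or grows up in that direction. In this case \eqref{mnear} and \eqref{near} give $\int_t^\infty d\,ds\le C_3d(t)$ for large $t$, where $C_3$ is an absolute multiple of $1+\alpha^{-1}$. Hence this integral is $O(e^{-t/C_3})$, and so is $d(t)$ by \eqref{lip}. This proves the classification.

Let $\mathcal M$ be the set of data converging forward to the orbit of some $\QQ_\mu$. On $\mathcal M$ we have $EM=E(\QQ)M(\QQ)$, and $\mu$ is determined by the mass. By scaling and invariance, it suffices to show that $\{\vv\in\HH_0\mid\QQ+\vv\in\mathcal M\}$ is a surface near $0$. The points $\vv_\mu:=\QQ_\mu-\QQ$ are fixed by $\Phi_1$. By \eqref{stay} and the decay just proved, there is $\vartheta\in(\lambda^{-1},1)$ with the following property. For small $\vv$, we have $\QQ+\vv\in\mathcal M$ if and only if, for some $\mu$ near $1$, the sequence $\ww_k:=\Phi_1^k(\vv)-\vv_\mu$ stays small and is $O(\vartheta^k)$.

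We now use the Lyapunov--Perron method. Let $\Pi\vv:=a_-\g_-$ and $G_\mu(\ww):=\Phi_1(\vv_\mu+\ww)-\vv_\mu-P_1\ww$. The above sequences are the small $O(\vartheta^k)$ solutions of
\[
 \ww_k=\lambda^{-k}a\g_-+\sum_{0\le j<k}P_{k-1-j}\Pi G_\mu(\ww_j)-\sum_{j\ge k}P_{k-1-j}(1-\Pi)G_\mu(\ww_j)
\]
with $a\in\R$ small. Here $G_\mu(0)=0$, the Lipschitz constant of $G_\mu$ is small, and $P_{-i}(1-\Pi)$ has norm at most $1$ for integers $i\ge0$. So on small sequences the right side contracts the norm $\sup_k\vartheta^{-k}|\ww_k|$, and it preserves the ball of radius $2|a|$ for this norm. Hence there is a unique such solution. It depends smoothly on $(\mu,a)$, and
\[
 \vv=\vv_\mu+a\g_-+O\bigl(|a|(|a|+|\mu-1|)\bigr).
\]
The vector $\partial_\mu\vv_\mu|_{\mu=1}$ is nonzero and fixed by $P_1$, so it is independent of $\g_-$. Thus we have parametrized a surface, and the phase supplies the third dimension.

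For $\mu=1$ and small $a\ne0$, the sign of $K$ is that of $-a$. With time reversal, this gives infinitely many data in each of the four mixed cases. The points $\QQ\pm s(\g_++\g_-)$ and the standing waves give the other three.
\end{proof}

\end{document}
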